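# Tight Bounds for Single Bid Auctions with Complements

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the price of anarchy (PoA) of the single-bid auction under restricted complements. Feldman, Friedler, Morgenstern and Reiner [9] stated a bound of $O(d^2\log(m/d))$ for MPS-$d$ valuations over $m$ items, and asked for the PoA under supermodular degree $d$. We show that this bound is false: for every $d\ge1$, the PoA in both hierarchies is $\Theta(m/\log_{d+1}m)$. For subadditive valuations, where $O(\log m)$ was stated, it is $\sqrt m$ up to a logarithmic factor. The bad equilibria are exact mixed Nash equilibria under every tie-breaking rule.

We then show that one coin flip per agent repairs the auction, and gives more than was originally claimed. If each agent is skipped with probability $1/2$, the PoA in both hierarchies becomes
$$\Theta\Big(d+\frac{\log m}{\log\big(2+\frac{\log m}{d+1}\big)}\Big),$$
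which is $O(d+\log m)$. For $d+1\le\sqrt m$, no mechanism that offers each agent a single per-item price has a better order of guarantee.

## 1 Introduction

An equilibrium guarantee for an auction is most convincing when the agents can find an equilibrium. This motivated the *single-bid auction* of Devanur et al. [4]. Each agent names one number. The agents are served from the highest number to the lowest, and each buys any remaining items she likes, paying her number per item. The strategy space is small enough for no-regret learning.

Devanur et al. stated a PoA bound of $O(\log m)$ for subadditive agents. Feldman et al. [9] introduced the MPS-$d$ hierarchy of restricted complements. They stated an upper bound of $O(d^2\log(m/d))$ for it, gave a lower bound of $\Omega(d+\log m/\log\log m)$, and left open the case of supermodular degree $d$ (SM-$d$). Chen, Teng and Zhang [3] stated $O(d^2\log m)$ for superadditive valuations of supermodular width $d$ (SMW-$d$), and $O(d\log m)$ for superadditive width $d$ (SAW-$d$).

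The argument of [9] (Lemma 3.4 there, carried over to MPS-$d$ by Lemma 3.2) relies on the following property.

> $(\star)$ An agent who changes her bid to $t$ finds available every item whose price before the change was below $t$.

This property can fail. Suppose agent 1 bids 3 and values item $a$ at 5, while agent 2 bids 2 and values only the pair $\{a,e\}$, at 5. Agent 1 buys $a$, and $e$ is unsold, so its price is 0. But if agent 1 lowers her bid to 1, agent 2 takes both items. Our first result shows that threats of this kind sustain very bad equilibria.

**Theorem:** For $1\le d\le m-1$, the single-bid auction has PoA $\Theta(m/\log_{d+1}m)$ for each of MPS-$d$, SM-$d$ and SMW-$d$. For submodular, XOS and subadditive valuations, its PoA is $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$.

This answers the question of [9] about SM-$d$. It also refutes Theorems 3.1 and 3.7 of [9], and the single-bid bounds of [3, 4] quoted above.

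The threats are effective because they are never carried out, so nobody pays for them. We therefore consider the *thinned* single-bid auction, which skips each agent with probability $1/2$. Let
$$\Phi(d,m)=d+1+\frac{\ln m}{\ln\big(2+\frac{\ln m}{d+1}\big)}.$$

**Theorem:** For $0\le d\le m-1$, the thinned auction has PoA $\Theta(\Phi(d,m))$ for each of MPS-$d$, SM-$d$ and SMW-$d$. The upper bound also holds for SAW-$d$, and for Bayes-Nash equilibria.

Thus the losses due to $d$ and $m$ do not multiply. The bound is $\Theta(\log m/\log\log m)$ for subadditive valuations and for constant $d$, and it is $\Theta(d)$ once $d\ge\log m$. The upper bound holds for the original auction too, whenever $(\star)$ is valid or each agent is absent with constant probability (Corollary 4.3).

| Valuations | Stated earlier | Single-bid auction | Thinned auction |
|---|---|---|---|
| subadditive | $O(\log m)$ | $\Omega(\sqrt m)$, $O(\sqrt m\log m)$ | $\Theta(\log m/\log\log m)$ |
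| MPS-$d$, $d\ge1$ | $O(d^2\log(m/d))$ | $\Theta(m/\log_{d+1}m)$ | $\Theta(\Phi(d,m))$ |
| SM-$d$, SMW-$d$, $d\ge1$ | open | $\Theta(m/\log_{d+1}m)$ | $\Theta(\Phi(d,m))$ |

### 1.1 Related work

Braverman, Mao and Weinberg [2] showed that no mechanism offering each agent one per-item price beats $\Omega(\log m/\log\log m)$, even for additive agents. Our thinned auction matches their bound. Proposition 4.4 combines their counting argument with the star valuations used in [9].

Supermodular degree is due to Feige and Izsak [7], and the two width hierarchies are due to Chen et al. [3]. Simultaneous item auctions have constant PoA for subadditive agents [8], but have exponentially large strategy spaces. Our counterexamples do not concern those auctions.

Our upper bounds follow the smoothness approach of Syrgkanis and Tardos [10], and do not use the pointwise approximations of [4, 9]. Drawing a uniform price from a geometric sequence appears in Balcan, Blum and Mansour [1]. Dütting, Kesselheim and Lucier [6] used a telescoping sum over scales to prove a prophet inequality for subadditive agents. Lemma 4.2 is in the same spirit, with a different potential. Zhang [11] proved an $O(\log m/\log\log m)$ bound in that setting. Random subsets of bidders have been used in fixed-price auctions, for example by Dobzinski [5].

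**Organization of the paper** Section 2 gives the model and the one property of valuations that our main upper bounds need. Section 3 treats the single-bid auction and Section 4 the thinned auction. Section 5 lists what remains open. Appendix A proves the $O(\sqrt m\log m)$ bound.

## 2 Preliminaries

There are $n$ agents with quasi-linear utilities and $m$ items. Valuations are monotone with $v(\emptyset)=0$, and we write $v(R\mid T)=v(R\cup T)-v(T)$. Let $(X_1,\dots,X_n)$ be an optimal allocation and $\mathrm{OPT}>0$ its welfare. In asymptotic statements $m$ is sufficiently large and all constants are absolute.

**The single-bid auction** Agents submit bids $b_i\ge0$ and are served in decreasing order of bids. Agent $i$ buys a set $S$ of remaining items that maximizes $v_i(S)-b_i|S|$. Her utility $u_i(\mathbf b)$ is therefore nonnegative. Equal bids are ordered by a fixed priority. Each agent chooses among her best sets by a fixed rule that depends on her bid and on the remaining items.

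Let $p_e$ be the price paid for item $e$, with $p_e=0$ if it is unsold. The *run without $i$* is the auction with agent $i$ deleted and the other bids unchanged. Its prices are denoted $p_e^{-i}$. The correct form of $(\star)$ is the following.

**Observation 2.1** *If agent $i$ bids $t$, then every item with $p_e^{-i}<t$ is available to her. The set available to her grows with $t$.*

*proof.* The agents served before her all bid at least $t$. They form an initial segment of the run without $i$, and this segment shrinks as $t$ grows. □

**Price of anarchy and smoothness** A distribution over bid profiles is an *$\alpha$-coarse correlated equilibrium* ($\alpha$-CCE) if no agent gains more than $\alpha$ in expectation by switching to a fixed bid. These exist for every $\alpha>0$. Indeed, by Observation 2.1, rounding a bid up by at most $\delta$ costs at most $m\delta$, so a mixed Nash equilibrium on a fine finite grid of bids will do.

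Exact equilibria of a discontinuous game need not exist. We therefore take the PoA to be the worst ratio of $\mathrm{OPT}$ to the expected welfare of an $\alpha$-CCE, as $\alpha\to0$. Our upper bounds apply in particular to exact CCE. All our lower bounds are witnessed by exact mixed Nash equilibria, except Proposition 4.4, which holds for every bid profile.

Suppose that there are random bids $b_i'$, depending only on the valuations, such that for every $\mathbf b$,
$$\sum_i\mathbb E\,u_i(b_i',\mathbf b_{-i})+\sum_e p_e(\mathbf b)\ \ge\ \lambda\cdot\mathrm{OPT}.\tag{1}$$
Welfare is utility plus revenue, so every $\alpha$-CCE has welfare at least $\lambda\,\mathrm{OPT}-n\alpha$. Hence the PoA is at most $1/\lambda$.

### 2.1 Categories of valuation functions

For a class $\mathcal V$, let $\max(\mathcal V)$ consist of the pointwise maxima of members of $\mathcal V$.

- $v\in$ **SM-$d$** [7] if $|\mathrm{Dep}^+(e)|\le d$ for every item $e$. Here $\mathrm{Dep}^+(e)$ is the set of items $e'$ with $v(e\mid S\cup e')>v(e\mid S)$ for some $S$.
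- $v\in$ **PH** if $v(S)=\sum_{T\subseteq S}w_T$ with all $w_T\ge0$, and $v\in$ **PH-2** if also $w_T=0$ for $|T|>2$. The class **MPS-$d$** [9] is $\max(\text{PH}\cap\text{SM-}d)$.
- $v\in$ **SMW-$d$** if for all $S\subseteq T$ and $e\notin T$ there is $P\subseteq T$ with $|P|\le d$ and $v(e\mid T)\le v(e\mid S\cup P)$.
- $v\in$ **SAW-$d$** if for all disjoint $R,T$ there is $P\subseteq T$ with $|P|\le d$ and $v(R\mid T)\le v(R\mid P)$.

The last two are the characterizations given in [3]. Taking $P=T\cap\mathrm{Dep}^+(e)$ shows that SM-$d\subseteq$ SMW-$d$. At level 0, SM and SMW are the submodular valuations, MPS is XOS, and SAW is the subadditive valuations.

A *star* is a set of items with a designated center. Its *star valuation* assigns to $S$ the number of items of the star in $S$ if $S$ contains the center, and 0 otherwise. A nonnegative combination of the valuations of disjoint stars, each with at most $d+1$ items, lies in PH-2 $\cap$ SM-$d$.

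### 2.2 A common generalization

**Definition 1** *A valuation $v$ is $k$-local if for all $R\subseteq T$ there is $Q\subseteq T$ with $|Q|\le k|R|$ and*
$$v(T)\le v(T\setminus R)+v(Q).$$

**Lemma 2.2** *Every valuation in $\max(\text{SMW-}d)$ or $\max(\text{SAW-}d)$ is $(d+1)$-local. This includes SM-$d$ and MPS-$d$.*

*proof.* Locality is preserved by maxima: apply it to a function that attains the maximum at $T$. We may assume $R=\{e_1,\dots,e_s\}$ is nonempty.

For SAW-$d$ we have $v(R\mid T\setminus R)\le v(R\mid P)\le v(R\cup P)$, so take $Q=R\cup P$.

For SMW-$d$, let $T_j=(T\setminus R)\cup\{e_1,\dots,e_j\}$ and $Q_0=\emptyset$. Given $Q_{j-1}\subseteq T_{j-1}$, choose $P\subseteq T_{j-1}$ with $|P|\le d$ and $v(e_j\mid T_{j-1})\le v(e_j\mid Q_{j-1}\cup P)$. Put $Q_j=Q_{j-1}\cup P\cup e_j$. Then $v(T_j)-v(T_{j-1})\le v(Q_j)-v(Q_{j-1})$. Sum over $j$ and take $Q=Q_s$. □

## 3 The Single Bid Auction With Restricted Complements

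**Theorem 3.1** *Let $1\le d\le m-1$. For each of MPS-$d$, SM-$d$ and SMW-$d$, the single-bid auction has PoA $\Theta(m/\log_{d+1}m)$.*

**Theorem 3.2** *For submodular, XOS and subadditive valuations, the single-bid auction has PoA $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$.*

The lower bounds are Propositions 3.4 and 3.5. The upper bounds are Propositions 3.7 and A.1.

### 3.1 Lower bounds

We first show how to turn a profile with small gains from deviation into an exact equilibrium. We use the standard first-price device of a loser who randomizes just below her value.

**Lemma 3.3** *Let $\mathbf b$ consist of distinct positive bids, and let $g_1,\dots,g_n>0$. Suppose that, however ties are resolved:*

1. *at $\mathbf b$ the welfare is at most $W$ and agent $i$ has utility $\bar u_i$;*
2. *no bid above $b_i$ gives agent $i$ more than $\bar u_i$;*
3. *no bid gives agent $i$ more than $\bar u_i+g_i$.*

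*Then adding $n$ items, valued additively, and $n$ additive agents yields an instance with a mixed Nash equilibrium of welfare at most $W+\sum_i(b_i+g_i)$, under every tie-breaking rule.*

*proof.* For each $i$ add an item $q_i$ and a rival $i'$. Agent $i$ gets additional value $b_i+g_i$ from $q_i$. The rival values only $q_i$, at $b_i$, and nobody else values $q_i$.

Agent $i$ bids $b_i$, and $i'$ bids uniformly in $(b_i-\eta,b_i)$. Here $\eta>0$ is smaller than every bid, every gap between bids, and every $g_i/(m+1)$, where $m$ counts the original items.

A rival can obtain her item only at a price of at least $b_i$, so she cannot profit. Agent $i$ has utility $\bar u_i+g_i$, and by condition 2 a higher bid does not help. A bid of at most $b_i-\eta$ loses $q_i$, so by condition 3 it does not help either.

Finally, consider a bid $b_i-x$ with $0<x<\eta$. The order of the original agents is unchanged, and $i$ gets $q_i$ with probability $1-x/\eta$. Her utility is at most
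$$\bar u_i+mx+(1-x/\eta)(g_i+x)\ \le\ \bar u_i+g_i+x\,(m+1-g_i/\eta)\ \le\ \bar u_i+g_i.\qquad\square$$

In both constructions below, the added items preserve the stated valuation classes. Worthless items bring the total to any larger $m$.

In the first construction, a single agent deters $n$ others.

**Proposition 3.4** *For every $n\ge2$ there is a submodular instance with $(n+1)^2$ items, $\mathrm{OPT}\ge n^2$, and a mixed Nash equilibrium of welfare at most $18n+3$.*

*proof.* Take disjoint sets $Z_1,\dots,Z_n$ of $n$ items each, with union $Z$, and further items $A=\{a_1,\dots,a_n\}$. Agent $i\in[n]$ is additive, with value 5 for $a_i$ and 1 for each item of $Z_i$. She bids $3+i/n$. Clearly $\mathrm{OPT}\ge n^2$.

One more agent, the *guard*, bids 1 and has valuation
$$v_0(S)=2\min\{|S\cap Z|,n\}+2|S\cap A|+\frac1{n^3}\sum_{i=1}^n\big|\{e\in Z\setminus Z_i:\ e\in S\text{ or }a_i\in S\}\big|.$$
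The last term is a coverage function, so $v_0$ is submodular. That term is less than 1. Hence at price 1, with all of $Z$ available, the guard buys exactly $n$ items of $Z$ and all available items of $A$.

Suppose $a_i$ is the only available item of $A$, and the guard buys $Y\subseteq Z$ with $|Y|=n$. The last sum then equals a constant minus $|Y\setminus Z_i|$. So her unique best set is $Z_i\cup a_i$.

At the given bids, each agent $i$ buys only $a_i$ and the guard buys $n$ items of $Z$. The welfare is at most $7n+1$. We check the conditions of Lemma 3.3.

- Agent $i$ already has access to everything she values, so raising her bid does not help. A bid $t\ge1$ gives her at most 5. After a bid $t<1$, the guard takes $Z_i\cup a_i$ before her turn. So $g_i=5$ suffices.
- The guard can reach $A$ only at prices above 3, which exceed her marginal values for those items. She already has access to $Z$, so raising does not help. Lowering gives her at most $v_0(Z)\le2n+1=:g_0$.

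The lemma adds $n+1$ items and at most $9n+(2n+2)$ to the welfare. □

With complements, an agent can be deterred by a threat to a $1/(d+1)$ fraction of her items. The threats can therefore shrink geometrically along a chain.

**Proposition 3.5** *Let $1\le d\le m-1$. There is an instance with valuations in SM-$d\,\cap\,\max(\text{PH-2}\cap\text{SM-}d)$ and a mixed Nash equilibrium whose welfare is an $O(\log_{d+1}m/m)$ fraction of $\mathrm{OPT}$.*

*proof.* Let $k=d+1$, $s=\lfloor m/2\rfloor$ and $n=1+\lceil\log_k s\rceil$. Start with a set $Z_1$ of $s$ items. Partition $Z_i$ into $\lceil|Z_i|/k\rceil$ stars of at most $k$ items, and let $Z_{i+1}$ be the set of their centers. Then $|Z_n|=1$. Let $\mathrm{st}_i$ be the sum of the star valuations of the partition of $Z_i$.

Add items $a_1,\dots,a_n$, and let $a_0$ be a symbol that belongs to no set. Put
$$b_i=1+\frac{n+1-i}{s}\in(1,2],\qquad\gamma=\frac1{4s^2},\qquad\eta_i=2\gamma|Z_i|\le\frac12.$$
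Agent $i$ bids $b_i$ and has valuation $v_i=(b_i-\gamma)\,\mathrm{st}_i+c_i$, where
$$c_i(S)=3\cdot\mathbf 1\{a_{i-1}\in S\text{ or }a_i\in S\}+\eta_i\mathbf 1\{a_{i-1}\in S\}+2\gamma\,\big|\{e\in Z_i:\ e\in S\text{ or }a_i\in S\}\big|.$$
The function $c_i\le4$ is a coverage function, hence submodular and XOS. So $v_i$ lies in both stated classes. Also $\mathrm{OPT}\ge v_1(Z_1)\ge s$.

Let $\bar u_i=3+\eta_i-b_i\ge1$. Suppose agent $i$ buys $Y\subseteq Z_i$ and part of $\{a_{i-1},a_i\}$ at a price $t\ge b_i$. Since $\mathrm{st}_i(Y)\le|Y|$, her utility is bounded as follows.

| Part of $\{a_{i-1},a_i\}$ bought | Utility is at most |
|---|---|
| neither | $\gamma s<\bar u_i$ |
| both | $3+2\eta_i-2t<\bar u_i$ |
| $a_i$ only | $\bar u_i-\gamma\lvert Y\rvert$ |
| $a_{i-1}$ only | $\bar u_i+(b_i+\gamma-t)\lvert Y\rvert$ |

At $t=b_i$, the third bound is attained by $Y=\emptyset$ and the fourth by $Y=Z_i$. So at her own bid:

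- If $a_i$ is available and $a_{i-1}$ is not, her unique best set is $\{a_i\}$.
- If $a_{i-1}$ and all of $Z_i$ are available, her unique best set is $Z_i\cup a_{i-1}$.

Hence at $\mathbf b$ each agent buys only $a_i$, and the welfare is at most $4n$. Agent $i$ can reach $a_{i-1}$ only by bidding $t\ge b_{i-1}>b_i+\gamma$. By the table, no higher bid gives her more than $\bar u_i$.

Now let agent $i<n$ lower her bid to $t$. If $t\ge b_{i+1}$, her utility is at most $4+(b_i-t)s\le5$. If $t<b_{i+1}$, then agent $i+1$ finds $a_i$ available and buys $Z_{i+1}\cup a_i$. This removes every center of agent $i$'s stars, leaving her at most 4. Agent $n$ has total value at most 6.

Lemma 3.3 therefore applies with $g_i=6$. It gives an equilibrium of welfare at most $12n=O(\log_k m)$, using $s+2n\le m$ items. □

### 3.2 Upper bounds

Both upper bounds prove (1) with a deviation that is uniform on a finite set of bids. We choose a scale $\theta>0$ and an integer $r\ge1$. A profile with revenue at least $r\theta$ satisfies (1) with $\lambda\,\mathrm{OPT}=r\theta$. So fix a profile $\mathbf b$ with revenue less than $r\theta$.

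Call an agent *active* if she bids at least $\theta$ and buys something. Let $D$ be the set of items bought by active agents. Then $|D|<r$, there are fewer than $r$ active agents, and their bids sum to less than $r\theta$. Write $B_i(t)=\{e:p_e^{-i}\ge t\}$.

**Lemma 3.6** *Let $t\ge\theta$.*

1. *If $i$ is inactive or $t>b_i$, then $B_i(t)\subseteq D$.*
2. *If $t\ge r\theta$, then $B_i(t)=\emptyset$.*
3. *If $i$ is active, each item of $B_i(t)\setminus D$ is bought, in the run without $i$, by an agent served after $i$.*

*proof.* The run without $i$ agrees with the actual run before $i$'s turn, which gives part 3. The two runs agree throughout if $i$ buys nothing. So if $i$ is inactive or $t>b_i$, then $B_i(t)=\{e:p_e\ge t\}$. This gives parts 1 and 2. □

**Proposition 3.7** *For $k$-local valuations with $2\le k\le m$, the single-bid auction has PoA $O(m/\log_k m)$.*

*proof.* Let $\theta=\mathrm{OPT}/(4m)$ and $r=\max\{1,\lfloor\frac1{18}\log_k m\rfloor\}$. Let $\mathcal T$ be the set of multiples of $\theta/r$ in $[\theta,(r+3)\theta]$, so $|\mathcal T|\le4r^2$. Put $G_i=\max_{t\in\mathcal T}u_i(t,\mathbf b_{-i})$ and $G=\sum_iG_i$.

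It suffices to show that $G\ge4r^3\theta$. Uniform deviations on $\mathcal T$ then give (1) with $\lambda=r/(4m)$.

By Observation 2.1, for $t\in\mathcal T$,
$$v_i(T)\le G_i+t|T|\qquad\text{whenever }T\cap B_i(t)=\emptyset.\tag{2}$$
For $t=r\theta$ this holds for all $T$. If $r=1$, it gives $G\ge\mathrm{OPT}-m\theta\ge4\theta$, and we are done. So let $r\ge2$, and suppose that $G<4r^3\theta$.

Apply locality with $R=T\cap B_i(t)$, and use (2) on both resulting sets. For all $T$ and all $t\in\mathcal T$,
$$v_i(T)\le2G_i+t|T|+kr\theta\,|T\cap B_i(t)|.\tag{3}$$

*Choosing a deviation.* For integers $q\ge0$, let $\psi(q)$ be the number of active bids below $2\theta+q\theta/r$, minus $q$. Let $q^*$ be the largest maximizer of $\psi$. Since $0\le\psi(q^*)<r-q^*$, the bid $t^*=2\theta+q^*\theta/r$ lies in $\mathcal T\cap[2\theta,3\theta]$.

For each $j\ge1$, fewer than $j$ active bids lie in $[t^*,t^*+j\theta/r)$. Number the active agents with bids at least $t^*$ as $1,\dots,h$, from last served to first served. Then $h<r$ and $b_j-t^*\ge j\theta/r$, so
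$$\frac{b_j}{b_j-t^*}\le1+\frac{3r}j\le\frac{4r}j.\tag{4}$$

*Bounding the threats.* Put $\sigma_0=8kr^3$ and $\sigma_j=13k(r/j)\,\sigma_{j-1}$ for $1\le j\le r$. We claim the following for $0\le j\le h$. In the run without any one agent, at most $\sigma_j$ items belong to $D$, or are bought by an inactive agent bidding at least $t^*$, or are bought by one of the agents $1,\dots,j$.

Suppose an inactive agent $i$ with $b_i\ge t^*$ buys $Y$. Then $v_i(Y)\ge2\theta|Y|$, so (3) with $t=\theta$ gives $|Y|\le2G_i/\theta+kr|Y\cap D|$. The purchases in one run are disjoint. Together with $D$, they contain at most $8r^3+kr^2+r\le\sigma_0$ items. This is the claim for $j=0$.

Assume the claim for $j-1$. By Lemma 3.6(3), $|B_j(t^*)|\le\sigma_{j-1}$. Suppose agent $j$ buys $Y$ in some run. By locality and (2), there is $Q$ with $|Q|\le k\sigma_{j-1}$ and
$$b_j|Y|\le v_j(Y)\le G_j+t^*|Y|+v_j(Q).$$
Choose $t\in\mathcal T\cap(b_j,2b_j]$. Then $B_j(t)\subseteq D$, and (3) gives $v_j(Q)\le2G_j+2b_j|Q|+kr^2\theta$. Hence
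$$(b_j-t^*)|Y|\le(12r^3+kr^2)\theta+2kb_j\sigma_{j-1}\le3kb_j\sigma_{j-1}.$$
By (4), $|Y|\le12k(r/j)\sigma_{j-1}$, which proves the claim for $j$.

*Conclusion.* For $j\le h$ we have shown that
$$|B_j(t^*)|\le\sigma_r=\sigma_0(13k)^r\,r^r/r!\le\sigma_0(36k)^r.$$
Every other agent has $B_i(t^*)\subseteq D$. Therefore $\sum_i|X_i\cap B_i(t^*)|\le r\sigma_r$. Summing (3) with $T=X_i$ and $t=t^*$ gives $4m\theta\le2G+3m\theta+kr^2\theta\sigma_r$. Thus
$$m\le2kr^2\sigma_r\le16k^2r^5(36k)^r<k^{18r}\le m,$$
a contradiction. □

## 4 Thinned Single Bid Auctions

**Definition 2** *The $\varepsilon$-thinned auction collects the bids, skips each agent independently with probability $\varepsilon\in(0,1)$, and runs the single-bid auction on the others. The thinned auction is the case $\varepsilon=1/2$.*

Each agent still chooses a single number, so no-regret learning is as easy as before. For Bayes-Nash equilibria we assume that valuations are independent, and compare expected welfare with $\mathbb E[\mathrm{OPT}]$.

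**Theorem 4.1** *Let $K\ge2$ and $L=\lceil\log_K(2m)\rceil$. For $k$-local valuations, the $\varepsilon$-thinned auction has PoA at most*
$$\max\Big\{\frac{2L}{1-\varepsilon},\ \frac{4kK}{\varepsilon}\Big\},$$
*for both coarse correlated and Bayes-Nash equilibria. For $k=d+1$, $\varepsilon=1/2$ and a suitable $K$, this is $O(\Phi(d,m))$.*

The following lemma charges the factor $L$ only to utility and the factor $k$ only to revenue. This is why the two do not multiply.

**Lemma 4.2** *Let $v$ be $k$-local, let $X$ be a set of items, and put $t_\ell=v(X)K^{-\ell}$. For any prices $\pi_e\ge0$, define*
$$U_\ell=\max\big\{v(T)-t_\ell|T|:\ T\subseteq X,\ \pi_e<t_\ell\text{ for all }e\in T\big\}.$$
*Then*
$$v(X)\le2\sum_{\ell=1}^LU_\ell+4kK\sum_{e\in X}\pi_e.$$

*proof.* Let $f(t)=\max_{T\subseteq X}(v(T)-t|T|)$. Then $f(t_0)=0$ and $f(t_L)\ge v(X)/2$. Let $R_\ell=\{e\in X:\pi_e\ge t_\ell\}$, and let $T$ attain $f(t_\ell)$. Locality gives $Q\subseteq X$ with $|Q|\le k|R_\ell|$ and $v(T)\le v(T\setminus R_\ell)+v(Q)$. Since $v(Q)\le f(t_{\ell-1})+t_{\ell-1}|Q|$, we get
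$$f(t_\ell)-f(t_{\ell-1})\le U_\ell+kK\,t_\ell|R_\ell|.$$
Sum over $\ell=1,\dots,L$. The left side telescopes to at least $v(X)/2$. On the right,
$$\sum_\ell t_\ell|R_\ell|=\sum_{e\in X}\ \sum_{\ell:\,t_\ell\le\pi_e}t_\ell\le2\sum_{e\in X}\pi_e.\qquad\square$$

*proof of Theorem 4.1.* Fix an equilibrium. Now $p^{-i}$ denotes the prices when $i$ is skipped and the other coins are as drawn. Agent $i$'s coin is independent of everything else, so
$$\mathbb E[p_e]\ge\varepsilon\,\mathbb E[p_e^{-i}].\tag{5}$$

With complete information, let $X_i'=X_i$. In the Bayesian case, agent $i$ samples fresh valuations for the others, and $X_i'$ is her optimal bundle in the resulting profile. In both cases:

- $(v_i,X_i')$ is independent of $p^{-i}$;
- $\sum_i\mathbb E\,v_i(X_i')=\mathbb E[\mathrm{OPT}]$;
- $\sum_i\Pr[e\in X_i']\le1$ for every item $e$.

Let agent $i$ deviate to the bid $v_i(X_i')K^{-\ell}$, with $\ell$ uniform in $\{1,\dots,L\}$. Apply Lemma 4.2 with $X=X_i'$ and $\pi=p^{-i}$. By Observation 2.1, she gets at least $U_\ell$ whenever she is not skipped. Her equilibrium utility is at least that of the deviation, so by (5),
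$$\mathbb E\,v_i(X_i')\le\frac{2L}{1-\varepsilon}\,\mathbb E[u_i]+\frac{4kK}{\varepsilon}\sum_e\Pr[e\in X_i']\,\mathbb E[p_e].$$
Summing over $i$ proves the bound. For an $\alpha$-CCE there is an additive error that vanishes with $\alpha$.

Finally, let $y=2+(\ln m)/k$ and $K=2\sqrt y$. Then $L\le2+2\ln m/\ln y$, and $kK\le2ky/\ln y=(4k+2\ln m)/\ln y$. Both are $O(\Phi(d,m))$. □

The skipping probability can be small. For constant $d$, the choice $\varepsilon=(\ln m)^{-1/2}$ and $K=(\ln m)^{1/4}$ still gives $O(\log m/\log\log m)$. The same proof also applies to the original auction in two situations.

**Corollary 4.3** *For $(d+1)$-local valuations, the original single-bid auction has PoA $O(\Phi(d,m))$ in each of the following cases.*

1. *Coarse correlated equilibria, when $(\star)$ holds at every bid profile. An example is additive agents who resolve ties item by item.*
2. *Bayes-Nash equilibria, when each agent's valuation is identically zero with probability at least a constant $\varepsilon>0$. Here the implied constant depends on $\varepsilon$.*

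*proof.* In case 1, apply Lemma 4.2 with $\pi=p$. For the additive example, deleting an agent can only delay the sale of an item, so $p^{-i}\le p$ and $(\star)$ holds.

In case 2, an agent with the zero valuation buys nothing at a positive price. So $p=p^{-i}$ whenever $v_i=0$, and (5) follows from independence. □

### 4.1 Lower bounds

A *single-price outcome* is obtained by serving some of the agents in some order, with each buying a best set at her own per-item price. Every outcome of either auction is of this form.

**Proposition 4.4** *If $d+1\le\sqrt m$, there is an instance with valuations in PH-2 $\cap$ SM-$d$ in which every single-price outcome has welfare $O(\mathrm{OPT}/\Phi(d,m))$.*

*proof.* Let $k=d+1$. We use integer parameters $n,L,K$ and a real $\rho>0$. For each agent $i$ and level $\ell\in[L]$, create $K^{\ell-1}$ new stars of $k$ items, *owned* by $i$. The owner values each such star at $w_\ell=K^{1-\ell}$ times its star valuation. Every other agent values only its center, additively, at $\rho w_\ell$.

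Then $\mathrm{OPT}\ge nLk$, and non-owners contribute at most $nL\rho$ to any outcome. Call $(i,\ell)$ *successful* if $i$ gets positive value from her own stars of level $\ell$. A successful pair contributes at most $k$, and requires that $i$'s price be at most $w_\ell$.

An agent whose price is below $\rho w_\ell$ buys all remaining level-$\ell$ centers of the other agents. So at each level, all but at most one of the successful agents have a price in $I_\ell=[\rho w_\ell,w_\ell]$.

*Case $k\le\ln m$.* Let $y=2+(\ln m)/k\ge3$, $K=\lceil y\rceil$, $\rho=2/K$ and $n=L=\lfloor\ln m/(2\ln K)\rfloor$. There are at most $LkK^L\le\sqrt m\ln^2m\le m$ items. The intervals $I_\ell$ are disjoint, so at most $n+L=2L$ pairs are successful. Since $kK\ge\ln m\ge L$, the welfare is at most
$$\Big(\frac2L+\frac2{kK}\Big)\mathrm{OPT}\le\frac4L\,\mathrm{OPT}.$$
As $k=\ln m/(y-2)=O(\ln m/\ln y)$, we have $L=\Omega(\Phi(d,m))$.

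*Case $\ln m<k\le\sqrt m$.* Here $\Phi(d,m)=O(k)$. Take $L=1$, $n=k$ and $\rho=2$, which uses $k^2$ items. The interval $I_1$ is empty, so the welfare is at most $3k$, while $\mathrm{OPT}\ge k^2$. □

This also improves the lower bound of [9]. For $d=\Theta(\log m/\log\log m)$, for example, $\Phi(d,m)$ is of order $\log m/\log\log\log m$.

For $d+1>\sqrt m$ we have $\Phi(d,m)=O(d)$, so the next proposition completes the proof of tightness.

**Proposition 4.5** *For $1\le d\le m-1$, the thinned auction has PoA at least $(d+1)/3$ for valuations in PH-2 $\cap$ SM-$d$.*

*proof.* Let $k=d+1$. One agent has the valuation of a star with $k$ items, and bids 0. There are $k$ rivals who value only the center, at 2. They bid independently from the atomless distribution $F$ on $[0,2-2^{2-k}]$ defined by
$$H(t):=\frac{1+F(t)}2=\frac12\Big(\frac2{2-t}\Big)^{1/(k-1)}.$$
Thus $H(t)$ is the probability that a given rival is skipped or bids below $t$.

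A rival who bids $t>0$ in the support gets $\frac12(2-t)H(t)^{k-1}$, which is constant. Other bids do no better. The star's owner gets $\frac12k(1-t)H(t)^k$ from a bid $t<1$, and nothing from higher bids. The logarithmic derivative of this expression is at most $-\frac1{1-t}+\frac2{2-t}\le0$, so bidding 0 is optimal.

This is a Nash equilibrium with welfare at most $2+k2^{-k}\le3$, whereas $\mathrm{OPT}\ge k$. □

## 5 Discussion

The efficiency of a single-bid auction is governed by the prices an agent would face in her own absence. In the original auction these can far exceed the prices actually paid. Thinning ties the two together, and the resulting guarantee is optimal in both $d$ and $m$.

Two gaps remain. For subadditive agents in the original auction, our bounds differ by a factor of $\log m$. For SAW-$d$ with $d\ge1$ our upper bounds apply, but we have not shown that they are tight. We also note that Propositions 3.7 and A.1 are proved only for complete information. Their proofs use the fact that the other agents' purchases are best sets for the same valuation profile.

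## A Omitted Proofs

**Proposition A.1** *For subadditive valuations, the single-bid auction has PoA $O(\sqrt m\log m)$.*

*proof.* We use the setting of Section 3.2 with $\theta=\mathrm{OPT}/(32m)$ and $r=\lceil\sqrt m/\ln m\rceil$. Profiles with revenue at least $r\theta$ satisfy (1) with the required $\lambda$, so fix one with smaller revenue.

*The deviations.* For each agent $j$ let
$$\phi_j(t)=\min_{|H|\le r}\ \max_{T\cap H=\emptyset}\big(v_j(T)-t|T|\big).$$
This function is continuous and nonincreasing. It is at most $\mathrm{OPT}$, and it vanishes for $t\ge\mathrm{OPT}$. For integers $0\le a\le\lceil\log_2(32m)\rceil$, let $\tau_{j,a}$ be the least $t\ge0$ with $\phi_j(t)\le2^a\theta$. The last of these numbers is 0.

Put $\Delta_c=2^c\theta/m$ for integers $0\le c\le\log_2(32m^2)$. Let $\mathcal T_j$ consist of:

- the bid $\theta$;
- all $\tau_{j,a}$, and all nonnegative differences $\tau_{j,a}-\Delta_c$;
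- the bids $t_1,\dots,t_L$ of Lemma 4.2 for $v_j$, $X_j$ and $K=2$.

This set has size $O(\log^2m)$ and does not depend on $\mathbf b$. Put $G_j=\sum_{t\in\mathcal T_j}u_j(t,\mathbf b_{-j})$ and $G=\sum_jG_j$.

*One purchase.* Suppose agent $j$, with $b_j\ge\theta$, buys $Y$ in some run. By subadditivity and the optimality of $Y$,
$$v_j(Y')\ge v_j(Y)-v_j(Y\setminus Y')\ge b_j|Y'|\qquad\text{for all }Y'\subseteq Y.\tag{6}$$

If $j$ is inactive, define $\delta_{j,e}=b_j-\theta$. By bidding $\theta$ she can buy $Y\setminus D$, so
$$\sum_{e\in Y\setminus D}\delta_{j,e}\le G_j.\tag{7}$$

If $j$ is active, define $\delta_{j,e}=(b_j-p_e^{-j})^+$. Let $a$ be least with $x:=\tau_{j,a}\le b_j$, and let $H_j$ attain the minimum in $\phi_j(x)$. The set $H_j$ does not depend on $Y$.

If $a>0$, then $\tau_{j,a-1}>b_j$, so all items outside $D$ are available at that bid. By continuity, $G_j\ge\phi_j(\tau_{j,a-1})=2^{a-1}\theta$. So for every value of $a$, (6) gives
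$$(b_j-x)|Y\setminus H_j|\le\phi_j(x)\le2^a\theta\le\theta+2G_j.$$

Next, the items of $Y$ with $\Delta_c<x-p_e^{-j}\le2\Delta_c$ are available at the bid $x-\Delta_c$. By (6), buying them yields utility at least $\Delta_c$ per item. Summing over $c$, and adding at most $\theta/m$ for each other item, gives $\sum_{e\in Y}(x-p_e^{-j})^+\le\theta+2G_j$. Hence
$$\sum_{e\in Y\setminus H_j}\delta_{j,e}\le2\theta+4G_j.\tag{8}$$

*Chains of threats.* Let $e\in X_i\setminus D$ have $p_e^{-i}\ge\theta$. Then $i$ is active, by Lemma 3.6(1). Put $j_0=i$. While $j_l$ is active and $p_e^{-j_l}\ge\theta$, let $j_{l+1}$ be the buyer of $e$ in the run without $j_l$, so that $b_{j_{l+1}}=p_e^{-j_l}$.

By Lemma 3.6(3) these agents are distinct, so the chain ends. Telescoping gives
$$p_e^{-i}\le\theta+\sum_{l\ge1}\delta_{j_l,e}.$$

We sum this inequality over all such items. Each item has one chain, in which each agent appears at most once. So the terms with $j_l$ active and $e\in H_{j_l}$ total at most $r\sum_{j\text{ active}}b_j\le r^2\theta$.

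Group the remaining terms by the pair $(j_{l-1},j_l)$. The items in one group lie in the set that $j_l$ buys in the run without $j_{l-1}$, so (7) or (8) applies. There are fewer than $r$ choices for $j_{l-1}$, so these terms total at most $2r^2\theta+4rG$.

The items of $D$ contribute at most $r^2\theta$, by Lemma 3.6(2). Each other item contributes less than $\theta$. For large $m$ we conclude that
$$\sum_i\sum_{e\in X_i}p_e^{-i}\le m\theta+4r^2\theta+4rG\le2m\theta+4rG.$$

Now apply Lemma 4.2 to each agent, with $k=1$, $K=2$ and $\pi=p^{-i}$. This gives
$$\mathrm{OPT}\le2G+16m\theta+32rG,$$
so $G\ge\mathrm{OPT}/(68r)$. Uniform deviations on the sets $\mathcal T_j$ therefore give (1) with $1/\lambda=O(r\log^2m)=O(\sqrt m\log m)$. □

## References

[1] M.-F. Balcan, A. Blum and Y. Mansour. Item pricing for revenue maximization. EC 2008.

[2] M. Braverman, J. Mao and S. M. Weinberg. Interpolating between truthful and non-truthful mechanisms for combinatorial auctions. SODA 2016. arXiv:1511.02831.

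[3] W. Chen, S.-H. Teng and H. Zhang. Capturing complementarity in set functions by going beyond submodularity/subadditivity. ITCS 2019. arXiv:1805.04436.

[4] N. Devanur, J. Morgenstern, V. Syrgkanis and S. M. Weinberg. Simple auctions with simple strategies. EC 2015.

[5] S. Dobzinski. Breaking the logarithmic barrier for truthful combinatorial auctions with submodular bidders. STOC 2016. arXiv:1602.05914.

[6] P. Dütting, T. Kesselheim and B. Lucier. An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. FOCS 2020. arXiv:2004.09784.

[7] U. Feige and R. Izsak. Welfare maximization and the supermodular degree. ITCS 2013.

[8] M. Feldman, H. Fu, N. Gravin and B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013.

[9] M. Feldman, O. Friedler, J. Morgenstern and G. Reiner. Simple mechanisms for agents with complements. EC 2016. arXiv:1603.07939. Statement numbers refer to the arXiv version.

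[10] V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. STOC 2013.

[11] H. Zhang. Improved prophet inequalities for combinatorial welfare maximization with (approximately) subadditive agents. ESA 2020.
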